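\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem,hyperref}
\numberwithin{equation}{section}
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\F{\mathbf{F}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\fr{\mathfrak{r}}
\def\fl{\mathfrak{l}}
\def\fP{\mathfrak{P}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Odoni's Conjecture over Infinite Galois Extensions]{Odoni's Conjecture over Infinite Galois Extensions of Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Odoni's conjecture asks for a monic polynomial of each degree whose arboreal Galois representation over a given field is surjective. It holds for algebraic extensions of $\Q$ in which finitely many primes ramify, and it fails for some Hilbertian Galois extensions of $\Q$. Let $N$ be any Galois extension of a number field $K$. In every degree other than $3$, we prove the conjecture for all finite extensions of $N$ of even degree, and for $N$ itself unless $\Gal(N/K)$ surjects onto the automorphism group of the infinite binary tree. In odd degrees at least $7$, we prove it for all proper finite extensions of $N$.
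\end{abstract}
\maketitle

\section{Introduction}

A polynomial whose iterates have large Galois groups over a number field may lose this property over an infinite extension. This note is about choosing the polynomial so that nothing is lost.

Let $E$ be a field of characteristic $0$, let $f\in E[X]$ have degree $n\geq2$, and let $b\in E$. Write $f^{\circ k}$ for the $k$-th iterate of $f$. The roots of the polynomials $f^{\circ k}-b$, for $k\geq 0$, form a tree $T_{f,b}$ rooted at $b$, in which the children of $\alpha$ are the roots of $f-\alpha$. The Galois action on this tree is the arboreal representation
$$\rho_{f,b}:G_E\rightarrow\Aut(T_{f,b}).$$
We call $(f,b)$ \emph{surjective over $E$} if every $f^{\circ k}-b$ is irreducible over $E$ and $\rho_{f,b}$ is onto. Replacing $f$ by $f(X+b)-b$ moves the base point to $0$. Odoni proved that the generic monic polynomial has this property, and predicted that some specialization retains it.

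\begin{conj}[\cite{Od}, Conjecture 7.5]\label{conj}
If $E$ is a Hilbertian field of characteristic $0$, then for each $n$ there is a monic $f\in E[X]$ of degree $n$ such that $(f,0)$ is surjective over $E$.
\end{conj}

Over $\Q$, Looper \cite{Lo} proved the conjecture in prime degree and Kadets \cite{Ka} in even degree at least $20$. Benedetto and Juul \cite{BJ} treated number fields, with a restriction in odd degree. Specter \cite{Sp} proved it in all degrees for every algebraic extension of $\Q$ that is unramified outside finitely many primes. In general the conjecture is false, by work of Dittmann and Kadets \cite{DK}, and Gotshall \cite{Go} has given counterexamples that are Galois over $\Q$.

Many of the standard Hilbertian fields of algebraic numbers are ramified at infinitely many primes. They include maximal abelian and $l$-step solvable extensions, and torsion fields of abelian varieties (see \cite{BFW}). Two general theorems supply others. A proper finite extension of a Galois extension of a number field is Hilbertian (Weissauer \cite{We}). So is a compositum of two Galois extensions, neither containing the other (Haran and Jarden \cite{HJ}). Our theorem concerns such fields and has no hypothesis on ramification. An infinite Galois extension is said to have even degree if one of its finite subextensions does.

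\begin{theorem}\label{main}
Let $N$ be a Galois extension of a number field $K$, and let $E$ be a finite extension of $N$, possibly $N$ itself. Let $n\geq2$ and $n\neq3$. Assume one of the following:
\begin{enumerate}
\item\label{m1} $\Gal(N/K)$ does not surject continuously onto the automorphism group $\Omega$ of the infinite rooted binary tree;
\item\label{m2} $[E:N]$ is even;
\item\label{m3} $N=N_1N_2$, where $N_1,N_2$ are Galois over $K$ and both $[N:N_1]$ and $[N:N_2]$ are even.
\end{enumerate}
Then there are infinitely many monic $f\in E[X]$ of degree $n$ such that $(f,0)$ is surjective over $E$. If $n\geq7$ is odd, ``even'' may be replaced by ``greater than $1$'' in \eqref{m2} and \eqref{m3}.
\end{theorem}

Case \eqref{m1} covers every Galois extension of $K$ of finite derived length, the compositum of all extensions of $K$ of degree at most $d$, and the torsion field of any abelian variety over $K$. For $n\neq3$, its proof also covers all the fields in Specter's theorem (Remark~\ref{examples}). Case \eqref{m2} covers the compositum of all CM fields, and every quadratic extension of a Galois counterexample to Conjecture~\ref{conj}. Gotshall's examples show that the three hypotheses cannot be replaced by the assumption that $E$ is Hilbertian. We do not settle degree $3$, and we do not remove the parity conditions when $n$ is even or $n=5$.

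The difficulty is that no product of discriminants of iterates may become a square in $E$. We arrange this by taking $f$ over $\Q$ and a base point in a number field $L\subseteq E$, and then controlling the \emph{norms} of the discriminants. Such a base point cannot in general be preperiodic, so the discriminants no longer have the coprimality used in \cite{Lo,BJ,Sp}.

Several ingredients come from earlier work. The polynomials of Section~\ref{sec3} are Specter's $X^a(X-A)^{n-a}+A$, deformed when $n$ is odd. Those of Section~\ref{sec4} deform the odd trinomials of Benedetto and Juul. Our use of inertia groups follows \cite{Lo,BJ,Sp}. Detecting independence modulo squares by a character that is $-1$ on one term of a sequence and $+1$ on all later terms is the approach Stoll takes to $X^2+c$ in \cite{St2}. The group theory of Section~\ref{sec5} is modeled on the wreath product arguments of \cite{HJ,BFW}.

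Section~\ref{sec2} gives criteria for surjectivity over a number field and over its Galois extensions. In Section~\ref{sec3} we construct surjective pairs whose discriminants have independent norms. In Section~\ref{sec4} we construct pairs of odd degree whose discriminants are independent of their conjugates under a given embedding. Section~\ref{sec5} deduces Theorem~\ref{main}.

\section{Detecting Surjectivity}\label{sec2}

Throughout, $n\geq2$ and $n\neq3$. Put $a=1$ if $n$ is even and $a=2$ if $n$ is odd. Valuations at primes of number fields are normalized to have value group $\Z$.

Fix a number field $L$, a monic $f\in L[X]$ of degree $n$, a point $b\in L$, and a factorization
$$f'=n\,e\,g^2$$
with $e,g\in L[X]$ monic. For a vertex $\beta$ of $T_{f,b}$ and $i\geq1$, put
\begin{equation}\label{disc}
d_i(\beta):=\prod_{f^{\circ(i-1)}(\alpha)=\beta}\disc(f-\alpha)=\pm n^{n^i}\Res(e,f^{\circ i}-\beta)\Res(g,f^{\circ i}-\beta)^2.
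\end{equation}
Let $D_k:=d_k(b)$. The letter $J$ always denotes a nonempty finite set of positive integers. We write $D_J:=\prod_{k\in J}D_k$, and likewise for other sequences. The \emph{local group} at a vertex $\alpha$ is the Galois group of $f-\alpha$ over $L(\alpha)$.

Let $W_k$ be the automorphism group of the $n$-branching tree of height $k$, so that $W_k=W_{k-1}\wr S_n$. Its abelianization is $(\Z/2)^k$. The element $\sqrt{D_i}$ is a product of Vandermonde determinants, so $G_L$ acts on it through a sign character of $W_i$. For $i\le k$, these signs form a basis of the characters of $W_k$. The same holds for the $d_i(\beta)$ and the subtree above $\beta$.

Call a prime $\fp$ of $L$ \emph{good} if its residue characteristic exceeds $n$, if $f,e,g,b$ are $\fp$-integral, and if the following holds over the algebraic closure of the residue field. For every $\pi$ with $f^{\circ j}(\pi)=b$ for some $j\geq0$:
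\begin{enumerate}[label=(G.\arabic*),ref=G.\arabic*]
\item\label{G1} if $f-\pi$ and $e$ have a common root, then $f-\pi$ has exactly $n-1$ distinct roots;
\item\label{G2} if $n$ is odd, then $f-\pi$ has a root of odd multiplicity that is not in the forward orbit of any root of $e$.
\end{enumerate}

The next lemma does not ask for primitive prime divisors. Criteria in terms of discriminants are due to Stoll \cite{St1} for $n=2$ and to Kadets \cite{Ka} for even $n$.

\begin{lemma}\label{criterion}
Assume that:
\begin{enumerate}
\item\label{c1} every $f^{\circ k}-b$ is irreducible over $L$ and every local group is primitive;
\item\label{c2} for every $J$ there is a good prime at which $D_J$ has odd valuation.
\end{enumerate}
Then $(f,b)$ is surjective over $L$.
\end{lemma}

\begin{proof}
Let $\alpha$ have height $k-1$. Then $D_k=\Nm_{L(\alpha)/L}d_1(\alpha)$, so $d_1(\alpha)$ has odd valuation at a prime of $L(\alpha)$ above a good prime. By \eqref{disc} and \eqref{G1}, the reduction of $f-\alpha$ there has $n-2$ simple roots. Inertia fixes the corresponding roots and moves $\sqrt{d_1(\alpha)}$, so it contains a transposition. A primitive group containing a transposition is symmetric. Thus every local group is $S_n$.

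Let $L_k$ be the splitting field of $f^{\circ k}-b$, and assume inductively that $\Gal(L_{k-1}/L)=W_{k-1}$. Let $R$ be the collection of sets $U$ of vertices of height $k-1$ such that $\prod_{\alpha\in U}d_1(\alpha)$ is a square in $L_{k-1}$. Under symmetric difference, $R$ is an $\F_2[W_{k-1}]$-module. We claim that $R=0$.

The set of all vertices of height $k-1$ is not in $R$. Otherwise $D_J$ would be a square in $L$ for some $J$ with largest element $k$. Suppose that $U\in R$ is nonempty. Write $C(\beta)$ for the set of vertices of height $k-1$ above $\beta$. Let $j\geq1$ be least such that $U$ is a union of sets $C(\beta)$ with $\beta$ of height $j$. Then there are siblings $\beta,\beta'$ of height $j$ with $C(\beta)\subseteq U$ and $C(\beta')\cap U=\emptyset$. Adding to $U$ its image under an automorphism that only exchanges these two subtrees gives $C(\beta)\cup C(\beta')\in R$. By symmetry this holds for all pairs of siblings of height $j$. If $n$ is even, these pairs partition the whole level, a contradiction.

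Let $n$ be odd, and put $\pi=f(\beta)$ and $m=k-j$. Pairing off the $n-1$ siblings of $\beta$ shows that $d_m(\beta)d_{m+1}(\pi)\in L(\beta)$ is a square in $L_{k-1}$. Its square root defines a character of the stabilizer of $\beta$ in $W_{k-1}$. The stabilizers of $\beta$ and $\pi$ are
$$W_{m-1}\times(W_{m-1}\wr S_{n-1})\times O\qquad\text{and}\qquad(W_{m-1}\wr S_n)\times O,$$
where $O$ is the pointwise stabilizer of the subtree above $\pi$. The inclusion of the two wreath products is an isomorphism on abelianizations. Our character is therefore the product of a character of the first factor and the restriction of a quadratic or trivial character of the stabilizer of $\pi$. Hence, for some $J$ with largest element $m$,
$$\delta:=\prod_{i\in J}d_i(\beta)\in L(\pi)^\times L(\beta)^{\times2}.$$
Put $\Delta=\Nm_{L(\beta)/L(\pi)}\delta$. Since $n$ is odd, $\delta\Delta$ is a square in $L(\beta)$.

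We have $\Nm_{L(\pi)/L}\Delta=D_{J+j}$. So $\Delta$ has odd valuation at a prime of $L(\pi)$ above a good prime. Pass to the maximal unramified extension of the completion there, and let $\xi$ be a residual root of $f-\pi$ as in \eqref{G2}. By Hensel's lemma, $f-\pi$ has a factor of odd degree whose roots reduce to $\xi$, and hence an irreducible such factor. This embeds $L(\beta)$ in an extension of odd ramification index in which $\beta$ reduces to $\xi$. There $\Delta$ has odd valuation. But each $\Res(e,f^{\circ i}-\beta)$ is a unit, so $\delta$ has even valuation by \eqref{disc}. This contradiction proves that $R=0$.

It follows that $\Gal(L_k/L_{k-1})\leq S_n^{\,n^{k-1}}$ surjects onto the product of the sign groups. Its projection to each factor is normal in the local group and contains an odd permutation, so it is $S_n$. Every nontrivial quotient of $S_n$ has the sign group as a quotient. Goursat's lemma, applied one factor at a time, now shows that $\Gal(L_k/L_{k-1})$ is the whole product. This completes the induction.
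\end{proof}

Hypothesis \eqref{c1} can be checked at two primes. Suppose that $w\in L$ is a fixed point of $f$ with $w\neq b$, and write $f(X+w)-w=\sum_{i=1}^nc_iX^i$. Let $v$ be the valuation at a prime of residue characteristic greater than $n$. Given $m\geq2$ with $c_m\ne0$, define
$$\lambda_0=v(b-w),\qquad\lambda_j=(\lambda_{j-1}-v(c_m))/m.$$
We say that the prime has \emph{type $m$} if $\lambda_0-v(c_m)$ is prime to $m$ and
$$v(c_i)+i\lambda_j>\lambda_{j-1}\qquad\text{for all }j\geq1\text{ and }i\neq m.$$

\begin{lemma}\label{cycles}
Assume there is a prime of type $n$ and, if $n>2$, a prime of type $n-a$. Then Hypothesis \eqref{c1} of Lemma~\ref{criterion} holds.
\end{lemma}

\begin{proof}
Consider a prime of type $m$. The denominator of $\lambda_j$ is exactly $m^j$. Put $\alpha_0=b$. If $v(\alpha_{j-1}-w)=\lambda_{j-1}$, the Newton polygon gives a factor of $f-\alpha_{j-1}$ of degree $m$ over $L_v(\alpha_{j-1})$ whose roots $\alpha_j$ satisfy $v(\alpha_j-w)=\lambda_j$. By induction, $L_v(\alpha_j)/L_v$ is totally ramified of degree $m^j$. Inertia therefore permutes the roots of this factor transitively. Its image in $S_n$ is tame, hence cyclic, so a generator has a cycle of length $m$.

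Taking $m=n$ proves irreducibility. In particular the local groups are transitive, and those at a given height are conjugate. This suffices for $n=2$. For $n>2$, take $m=n-a$, which is odd. Squaring the generator above gives an $m$-cycle that fixes the other $a$ points. A block containing one of these fixed points is stable under the cycle. It thus has at least $m+1>n/2$ elements or at most $a$. Its size divides $n$, so it is $n$ or $1$.
\end{proof}

\begin{lemma}\label{normal}
Let $(f,b)$ be surjective over $L$, and let $M/L$ be Galois. If no $D_J$ is a square in $M$, then $(f,b)$ is surjective over $M$, and hence over every field between $L$ and $M$.
\end{lemma}

\begin{proof}
The image of $G_M$ in $W_k$ is normal and surjects onto the abelianization. It suffices to show that $W_k$ has no nonabelian simple quotient. The $n$ factors of $W_{k-1}^n\trianglelefteq W_k$ are subnormal and conjugate, so in such a quotient their images are all trivial or all surjective. They commute, so the images are trivial. But $S_n$ has no nonabelian simple quotient.
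\end{proof}

\section{Moving the Base Point}\label{sec3}

In this section we prove the following theorem.

\begin{theorem}\label{norms}
Let $L$ be a number field and $\Sigma_0$ a finite set of rational primes. There are a monic $f\in\Q[X]$ of degree $n$ and infinitely many $b\in L$ such that:
\begin{enumerate}
\item\label{n1} $(f,b)$ is surjective over $L$, and
\item\label{n2} every $\Nm_{L/\Q}D_J$ has odd valuation at some prime outside $\Sigma_0$.
\end{enumerate}
\end{theorem}

Our polynomial will send $0$ to a fixed point $A$, and only one wandering critical orbit will affect the $D_k$ modulo squares. Hilbert reciprocity will give a prime $p_k$ modulo which this orbit reaches $0$ at time $k$, and so stays at $A$ afterwards. The quadratic character modulo $p_k$ will then separate the $k$-th discriminant from all later ones. When $n$ is odd, the reciprocity computation needs an extra parameter, which the next lemma lets us choose.

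\begin{lemma}\label{pole}
Let $x=y$ or $x=y^2$, and let $\mu\in\Q[y]$ be positive on $(0,1)$. Put
$$I_j(\theta)=\int_0^1x^j(x-\theta)^2\mu(y)\,dy\qquad(j=0,1).$$
Given a number field, there are infinitely many primes $\ell$, split completely in it, such that $I_1/I_0$ takes on $\Z_\ell$ a value of valuation $-1$ and values in every class of $\Q_\ell^\times/\Q_\ell^{\times2}$.
\end{lemma}

\begin{proof}
The quadratic $I_0$ is positive on the real line, so it has two distinct nonreal roots. If $I_1$ vanished at one of them, then $I_1=\gamma I_0$ for a real constant $\gamma$. Then $x-\gamma$ would be orthogonal to every $(x-\theta)^2$, and so to itself, which is absurd. Thus $I_1/I_0$ has a simple pole. For every large $\ell$ that splits completely in the given field and in the splitting field of $I_0$, this pole lies in $\Z_\ell$, and the reduction of $I_1/I_0$ also has a simple pole there. The required values occur in its residue class.
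\end{proof}

We now make our choices. Let $\ell,q,r>n$ be distinct primes outside $\Sigma_0$ that split completely in $L$.

If $n$ is even, put $\phi(Y)=Y(Y-1)^{n-1}$, $\gamma=1/n$ and $\theta=1$. If $n$ is odd, take $\ell$ from Lemma~\ref{pole} with $x=y$ and $\mu=y(y-1)^{n-5}$. Choose an integer $\theta>1$ such that $\theta\equiv1\bmod q^2r$ and $\gamma:=I_1(\theta)/I_0(\theta)$ has $v_\ell(\gamma)=-1$, and put
$$\phi(Y)=n\int_0^Yy(y-\gamma)(y-1)^{n-5}(y-\theta)^2\,dy.$$
(The value $\theta=1$ would give $\gamma=2/n$ and $\phi=Y^2(Y-1)^{n-2}$.) In both cases $\phi$ is monic of degree $n$, and $\phi(0)=\phi(1)=0$. Moreover $0<\gamma<1$, so the sign of $\phi'$ shows that $\phi(\gamma)<0\leq\phi(\theta)$. Both $\phi$ and $\gamma$ are integral at $q$ and $r$, and
\begin{equation}\label{modq}
\phi\equiv Y^a(Y-1)^{n-a}\bmod q^2.
\end{equation}

By the Chinese remainder theorem, choose a totally positive $u\in\mathcal O_L$ such that:
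\begin{enumerate}[label=(u.\arabic*),ref=u.\arabic*]
\item\label{u1} $U:=\Nm_{L/\Q}u$ is a quadratic nonresidue modulo $\ell$;
\item\label{u2} $u\equiv1\bmod q$;
\item\label{u3} $u-q^2$ has valuation $1$ at one prime $\fr$ above $r$, and $0$ at the others.
\end{enumerate}
Let $\Sigma$ be a finite set of primes that omits $\ell$ and $q$ and contains:
\begin{itemize}
\item $r$, the primes in $\Sigma_0$, the primes up to $n$, and the primes dividing $U$;
\item every $p\neq\ell,q$ at which $\gamma$ is not integral, or at which $\phi(\gamma)$ or $\phi(\gamma)-\phi(\theta)$ is not a unit;
\item for each of $-1,\pm\ell,\pm q,\pm\ell q$, a prime $p$ such that this number is not a square in $\Q_p$.
\end{itemize}
Choose $A\in\Q^\times$, a unit at every prime outside $\Sigma\cup\{\ell\}$, such that:
\begin{enumerate}[label=(A.\arabic*),ref=A.\arabic*]
\item\label{A1} $v_\ell(A)=-1$ if $n$ is even, and $v_\ell(A)=0$ if $n$ is odd;
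\item\label{A2} $v_r(A)=2$;
\item\label{A3} for each $p\in\Sigma$, the number $A^{n-1}\phi(\gamma)$ and the coefficients of $A^{n-1}\phi$ lie in $4p\Z_p$.
\end{enumerate}
For $p=r$, condition \eqref{A3} follows from \eqref{A2}. Finally, let $s$ be any power of $2$ with $s\equiv1\bmod r^2$, and put
$$f(X)=A+A^n\phi(X/A),\qquad t=\frac{us^2}{q^2},\qquad b=\frac{At}{t-1}.$$
The polynomial $f$ does not depend on $s$, and distinct values of $s$ give distinct points $b$.

We have $f(0)=f(A)=A$. Put $c=A\gamma$ and $e=X^{a-1}(X-c)$, so that $f'=neg^2$ where the roots of $g$ lie in $\{A,A\theta\}$. The rational numbers $y_k:=f^{\circ k}(c)/A$ satisfy
\begin{equation}\label{rec}
y_0=\gamma,\qquad y_{k+1}=1+A^{n-1}\phi(y_k),
\end{equation}
and for $k\geq1$ they are integral away from $\ell$. For $k\geq1$ define
$$Y_k:=1+(y_k-1)(1-t),\qquad Z_k:=\Nm_{L/\Q}Y_k.$$
Since $A-b=A/(1-t)$, we have $f^{\circ k}(c)-b=(A-b)Y_k$.

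\begin{lemma}\label{prim}
The pair $(f,b)$ satisfies Hypothesis \eqref{c1} of Lemma~\ref{criterion}.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{cycles} with $w=A$. At $\fr$, conditions \eqref{u3} and \eqref{A2} give $\lambda_0=1$ and $v(c_i)\geq2$ for $i<n$. So $\fr$ has type $n$. Let $n>2$ and $m=n-a$. At a prime above $q$ we have $\lambda_0=2$. By \eqref{modq}, all $c_i$ are integral there, $c_m$ is a unit, and $v(c_i)\geq2$ for $i<m$. Since $m$ is odd, this prime has type $m$.
\end{proof}

In particular no $D_k$ vanishes, and \eqref{disc} gives
\begin{equation}\label{DY}
D_k\in\pm n^{n^k}(A-b)^aY_k\cdot L^{\times2}.
\end{equation}
By \eqref{A3} and \eqref{rec}, for $p\in\Sigma$ and $k\geq1$ both $y_k$ and $Z_k$ lie in $1+4p\Z_p$. They are therefore squares in $\Q_p$.

\begin{lemma}\label{pk}
For each $k\geq1$ there is a prime $p_k\notin\Sigma\cup\{\ell,q\}$ such that $y_k\equiv0\bmod p_k$ and $U$ is a nonresidue modulo $p_k$.
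\end{lemma}

\begin{proof}
We first show that $v_\ell(y_k)$ is odd. If $n$ is even, then $v_\ell(y_1)=1-n$ and $v_\ell(y_{k+1})=nv_\ell(y_k)+1-n$. If $n$ is odd, write $\phi=P_1-\gamma P_0$, where $P_1$ and $P_0$ are $\ell$-integral with leading terms $Y^n$ and $\frac n{n-1}Y^{n-1}$. The dominant part of $\phi(\gamma)$ is $-\gamma^n/(n-1)$, and $v_\ell(\phi(y))=nv_\ell(y)$ whenever $v_\ell(y)<-1$. Hence $v_\ell(y_k)=-n^k$.

By \eqref{u1}, the Hilbert symbol $(U,y_k)$ is $-1$ at $\ell$. It is $1$ at the real place because $U>0$, at $q$ by \eqref{u2}, and at the primes in $\Sigma$ because $y_k$ is a square there. By Hilbert reciprocity it is $-1$ at some other prime $p_k$. This prime is odd, $U$ is a unit at it, and $y_k$ is integral at it. The lemma follows.
\end{proof}

\begin{lemma}\label{odd}
Every $Z_J$ has odd valuation at some prime outside $\Sigma\cup\{\ell,q\}$.
\end{lemma}

\begin{proof}
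Let $k$ be the \emph{least} element of $J$, and work modulo $p_k$. Since $y_k\equiv0$ and $\phi(0)=\phi(1)=0$, we have $y_i\equiv1$ for all $i>k$. Therefore $Y_k\equiv t$, and $Y_i\equiv1$ for $i>k$. Taking norms,
$$Z_J\equiv U\cdot(s/q)^{2[L:\Q]}\bmod p_k.$$
So $Z_J$ is not a square in $\Q$.

Suppose that $Z_J$ has even valuation outside $\Sigma\cup\{\ell,q\}$. It is a square at each prime in $\Sigma$, so it is a rational square times one of $-1,\pm\ell,\pm q,\pm\ell q$. By the choice of $\Sigma$, each of these fails to be a square at some prime in $\Sigma$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{norms}]
Fix $J$, and let $p$ be given by Lemma~\ref{odd}. If $a|J|$ is even, then $\Nm_{L/\Q}D_J$ has odd valuation at $p$, by \eqref{DY}. If $a|J|$ is odd, it has odd valuation at $r$, because $Z_J$ is a unit at $r$ and $v_r(\Nm_{L/\Q}(A-b))=2[L:\Q]-1$. This proves \eqref{n2}.

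Choose a prime $\fp$ above $p$ at which $Y_J$ has odd valuation. Then $1-t$ is a unit at $\fp$, since otherwise every $Y_k$ would be congruent to $1$. Thus $b$ is integral and $A-b$ is a unit, and $v_\fp(D_J)$ is odd. By Lemmas~\ref{criterion} and~\ref{prim}, it remains to show that $\fp$ is good.

Work modulo $\fp$, and let $f^{\circ j}(\pi)=b$. Then $\pi\neq A$, as $A$ is fixed and $b\ne A$. So neither $0$ nor $A$ is a root of $f-\pi$, and its only possible multiple roots are $c$ and $A\theta$. By the choice of $\Sigma$, the value $f(c)$ differs from $A$ and from $f(A\theta)$. If $c$ is a root, it is therefore a double root and the only multiple one. This gives \eqref{G1}.

Let $n$ be odd. If $A\theta$ is a root, it is a triple root. So in all cases $f-\pi$ has at least $n-2\geq3$ distinct roots of odd multiplicity. None lies in the orbit $\{0,A\}$ of $0$. The orbit of $c$ contains at most two preimages of $\pi$. Indeed, any preimage met after the first lies on the cycle through $\pi$, and $f$ is injective on a cycle. This gives \eqref{G2}.
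\end{proof}

\begin{remark}
The last step has no analogue for $n=3$, where a fiber containing $c$ has just one other point.
\end{remark}

\section{Separating a Polynomial from Its Conjugate}\label{sec4}

Norms do not suffice for the odd degree extensions in Theorem~\ref{main}. For these we use odd polynomials. The primes that matter for their discriminants split in a quadratic extension, and we arrange for that extension to change under conjugation.

\begin{theorem}\label{conjugates}
Let $n\geq7$ be odd. Let $L\subset\overline\Q$ be a number field, let $\sigma:L\rightarrow\overline\Q$ be an embedding other than the inclusion, and put $F=L\cdot\sigma(L)$. Let $\Sigma_0$ be a finite set of rational primes. There are infinitely many monic polynomials in $L[X]$ of degree $n$ which, with base point $0$, are surjective over $L$ and such that every $D_J\,\sigma(D_J)$ has odd valuation at a prime of $F$ not above $\Sigma_0$.
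\end{theorem}

\begin{proof}
Choose distinct primes $\ell,q,r>n$ that split completely in $F$, with $\ell$ as in Lemma~\ref{pole} for $x=y^2$ and $\mu=y^{n-7}$. Fix an embedding $\tau:F\rightarrow\Q_\ell$. The embeddings $\tau|_L$ and $\tau\sigma$ of $L$ are distinct. So we can choose $\theta\in q^nr\,\mathcal O_L$ such that $\eta:=I_1(\theta)/I_0(\theta)$ has these properties:
\begin{itemize}
\item $\tau(\eta)$ has valuation $-1$;
\item $\tau\sigma(\eta)$ is a nonzero square times a nonresidue unit;
\item every other embedding $L\rightarrow\Q_\ell$ sends $\eta$ to a nonzero square.
\end{itemize}
Let $\gamma=\sqrt\eta$, and put
$$\phi(Y)=n\int_0^Y(y^2-\eta)\,y^{n-7}(y^2-\theta)^2\,dy.$$
This polynomial is monic and odd, and $\phi(\pm1)=0$. Modulo $q^nr$ we have $\eta\equiv(n-2)/n$ and $\phi\equiv Y^n-Y^{n-2}$. In particular $\eta$, $\phi(\gamma)^2$ and $\phi(\gamma)^2-\phi(\sqrt\theta)^2$ are nonzero elements of $L$. Let $\Sigma$ be a finite set of rational primes, containing $\Sigma_0$, $\ell,q,r$ and the primes up to $n$, outside which these three elements are units.

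Let $\fl$ be the prime of $L$ defined by $\tau$, and fix primes $\fq\mid q$ and $\fr\mid r$. Choose $A\in L$, integral away from $\fq$, with
$$v_\fl(A)=0,\qquad v_\fq(A)=-1,\qquad v_\fr(A)=1.$$
At each other prime above a $p\in\Sigma$, require also that $4p$ divide $A^{n-1}\phi(\gamma)$ and the coefficients of $A^{n-1}\phi$. The same then holds at $\fr$. Put
$$f(X)=A^n\phi(X/A),\qquad b=A,\qquad e=X^2-A^2\eta,\qquad g=X^{(n-7)/2}(X^2-A^2\theta).$$
There are infinitely many choices of $A$, and they give distinct polynomials $f(X+b)-b$. It suffices to prove the assertions for $(f,b)$.

Apply Lemma~\ref{cycles} with $w=0$. At $\fr$ we have $\lambda_0=1$ and $v(c_i)\geq1$ for $i<n$, so $\fr$ has type $n$. At $\fq$ we have $\lambda_0=-1$, $v(c_{n-2})=-2$, $c_{n-1}=0$, and $v(c_i)\geq1$ for $i<n-2$. With $m=n-2$ this gives $0<\lambda_j<1$ for $j\geq1$, and $\fq$ has type $n-2$. So Hypothesis \eqref{c1} of Lemma~\ref{criterion} holds.

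Define $y_0=\gamma$, $y_{k+1}=A^{n-1}\phi(y_k)$ and $Y_k=1-y_k^2$. Since $\phi$ is odd, $y_k/\gamma$ lies in $L$, and it is integral outside $\Sigma$. By \eqref{disc},
$$D_k\in\pm n^{n^k}Y_k\cdot L^{\times2}.$$
Fix $k\geq1$. We compute the Hilbert symbols $(\sigma(\eta),Y_k)$ of $F$ above $\Sigma$ and at infinity.

At a real place $\sigma(\eta)>0$, since $I_0$ and $I_1$ are positive on the real line. Above $\fq$, the element $\sigma(\eta)$ is a unit and $v(y_k)$ is a negative integer, so $v(Y_k)$ is even. At a prime above $\Sigma$ but not above $\fl$ or $\fq$, the element $Y_k$ is a square. All these symbols are $1$. At $\fl$, the dominant part of $\phi(\gamma)$ is $-2\gamma^n/(n-2)$, and $v(\phi(y))=nv(y)$ for $v(y)<-1/2$. Hence $v_\fl(Y_k)=-n^k$. The primes of $F$ above $\fl$ correspond to the embeddings $\tau':F\rightarrow\Q_\ell$ that agree with $\tau$ on $L$. None has $\tau'\sigma=\tau|_L$, and only $\tau$ has $\tau'\sigma=\tau\sigma$. So exactly one of these symbols is $-1$.

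By reciprocity there is a prime $\fP_k$ of $F$, not above $\Sigma$, at which $Y_k$ has odd valuation and $\sigma(\eta)$ is a nonresidue. Modulo this prime, $y_i=\pm1$ forces all later terms to vanish. So $Y_i$ is a unit at $\fP_k$ for every $i\neq k$. Also
$$\sigma(Y_i)=1-\sigma(\eta)\,\sigma(y_i/\gamma)^2$$
is a unit at $\fP_k$ for every $i\geq1$, because $\sigma(\eta)$ is a nonresidue. If $k\in J$, then $D_J$ has odd valuation at $\fP_k$ and $\sigma(D_J)$ has even valuation.

It remains to see that the prime of $L$ below $\fP_k$ is good. Modulo it $A\neq0$, as $y_k\ne0$. Since $f(A)=f(0)=0$, any $\pi$ with $f^{\circ j}(\pi)=A$ is nonzero and not periodic. Each of the orbits of $\pm A\gamma$ thus contains at most one root of $f-\pi$. If $\pi=\pm f(A\gamma)$, then by the choice of $\Sigma$ there are one double root and $n-2$ simple roots. Otherwise all multiplicities are $1$ or $3$, and there are at least $n/3>2$ roots. This gives \eqref{G1} and \eqref{G2}, and Lemma~\ref{criterion} applies.
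\end{proof}

\section{Passing to Infinite Extensions}\label{sec5}

For a Galois extension $M$ of a number field $L$, put $V=L^\times\cap M^{\times2}$ and consider two conditions:
\begin{enumerate}
\item[$(\star)$] the image of $\Nm_{L/\Q}(V)$ in $\Q^\times/\Q^{\times2}$ is finite;
\item[$(\star\star)$] for some embedding $\sigma$ of $L$ other than the inclusion, the elements $\delta\,\sigma(\delta)$ with $\delta\in V$ lie in finitely many square classes of $L\cdot\sigma(L)$.
\end{enumerate}
Condition $(\star)$ holds as soon as the norms of $V$ to some subfield of $L$ lie in finitely many square classes. We will often use the fact that only finitely many square classes of a field become trivial in a given finite extension. For instance, replacing $M$ by a finite extension that is Galois over $L$ enlarges $V$ by a finite index, and so preserves each condition.

\begin{lemma}\label{star}
Assume $(\star)$, or assume $(\star\star)$ and that $n\geq7$ is odd. Then there are infinitely many monic $f\in L[X]$ of degree $n$ such that $(f,0)$ is surjective over every field between $L$ and $M$.
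\end{lemma}

\begin{proof}
Choose $\Sigma_0$ so that the finitely many square classes in question have even valuation outside $\Sigma_0$. For the pairs given by Theorem~\ref{norms} or Theorem~\ref{conjugates}, no $D_J$ lies in $V$. Apply Lemma~\ref{normal}, and move the base point to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We verify the hypothesis of Lemma~\ref{star} for some $L\subseteq E\subseteq M$. In cases \eqref{m1} and \eqref{m3} it is enough to verify it for $M=N$ and some $L$ with $K\subseteq L\subseteq N$, since $E$ lies in a finite extension of $N$ that is Galois over $K$.

\emph{Case \eqref{m1}.} Suppose that $(\star)$ fails for $N/L$ for every number field $L$ between $K$ and $N$. We construct a tower of quadratic extensions $K=L_0\subset L_1\subset\cdots$ in $N$ such that the Galois closure $F_j$ of $L_j/K$ has as its group the full automorphism group of the binary tree of height $j$. The leaves of this tree are the $K$-embeddings of $L_j$.

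Given $L_j$, the failure of $(\star)$ provides $\delta\in L_j^\times\cap N^{\times2}$ such that $\Nm_{L_j/K}\delta$ is not a square in $F_j$. The relations among the $2^j$ conjugates of $\delta$ in $F_j^\times/F_j^{\times2}$ form a submodule of a transitive permutation module over $\F_2$ for the $2$-group $\Gal(F_j/K)$. If it were nonzero, it would contain a nonzero invariant vector, which says that the norm is a square. So the conjugates are independent. The Galois closure of $L_{j+1}:=L_j(\sqrt\delta)$ thus has group $\Z/2\wr\Gal(F_j/K)$, as required. Now $\bigcup F_j\subseteq N$ has Galois group $\Omega$ over $K$, contrary to hypothesis.

\emph{Case \eqref{m2}.} Assume only that $E\neq N$. Write $E=N(x)$ and $L=K(x)$, let $F$ be the Galois closure of $L/K$, and put $M=NF$. The normal subgroups $\Gal(M/N)$ and $\Gal(M/F)$ of $\Gal(M/K)$ meet trivially, so they commute. If $\delta\in F^\times\cap M^{\times2}$ and $\sigma\in\Gal(M/N)$, then $\sqrt\delta\cdot\sigma(\sqrt\delta)$ is therefore fixed by $\Gal(M/F)$. That is,
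\begin{equation}\label{same}
\delta\,\sigma(\delta)\in F^{\times2}.
\end{equation}
Choosing $\sigma$ with $\sigma(x)\neq x$ proves $(\star\star)$. The orbits of $\Gal(M/N)$ on the $K$-embeddings of $L$ all have size $[E:N]$. If this is even, then pairing conjugates within each orbit and using \eqref{same} shows that $\Nm_{L/K}(V)\subseteq F^{\times2}$. This proves $(\star)$.

\emph{Case \eqref{m3}.} Put $H_i=\Gal(N/N_i)$, and assume only that both groups are nontrivial. They are normal in $\Gal(N/K)$ and meet trivially, so they commute.

Suppose that one of them, say $H_1$, has odd order. Choose a finite Galois extension $L/K$ inside $N$ but not inside $N_1$. Since $[N:N_1L]$ is odd, an element of $L$ that is a square in $N$ is already a square in $N_1L$. The previous case, applied to $N_1L/N_1$, gives $(\star\star)$ for $N/L$.

Suppose that both have even order. Choose finite Galois extensions $L_i/K$ inside $N_i$ such that both $H_1$ and $H_2$ have images of even order in $\Gal(L/K)$, where $L=L_1L_2$. These images meet trivially. Pick $\sigma_i\in H_i$ acting on $L$ with order $2$. Their restrictions generate a Klein four-group, with fixed field $K'$, say. For $\delta\in V$, let $\chi$ be the character of $\Gal(N/L)$ given by $\sqrt\delta$. For $h\in\Gal(N/L)$, write $\sigma_i^{-1}h\sigma_i=hh_i$, where $h_i\in H_i\cap\Gal(N/L)$. The conjugate of $h$ by $\sigma_1\sigma_2$ is then $hh_2h_1$. So $h$ multiplies
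$$\sqrt\delta\cdot\sigma_1(\sqrt\delta)\cdot\sigma_2(\sqrt\delta)\cdot\sigma_1\sigma_2(\sqrt\delta)$$
by $\chi(h)\chi(hh_1)\chi(hh_2)\chi(hh_2h_1)=1$. Hence $\Nm_{L/K'}(V)\subseteq L^{\times2}$, and $(\star)$ holds.
\end{proof}

\begin{remark}\label{examples}
We justify the examples given for case \eqref{m1}. The group $\Omega$ contains every finite $2$-group, so it has neither finite derived length nor finite exponent.

The Galois group of a torsion field is a closed subgroup of some $\mathrm{GL}_d(\widehat\Z)$. If it surjected onto $\Omega$, so would a Sylow pro-$2$ subgroup $P$. For odd $p$, the image of $P$ in $\mathrm{GL}_d(\Z_p)$ is a finite $2$-group. It is monomial over $\overline\Q_p$, so its derived length is bounded in terms of $d$. Some term of the closed derived series of $P$ therefore embeds in $\mathrm{GL}_d(\Z_2)$ and has finite rank. But each term of the closed derived series of $\Omega$ is nontrivial and contains arbitrarily large direct powers of itself, so it has infinite rank.

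Finally, if $E/\Q$ is unramified outside finitely many primes, then its Galois closure $M$ has finitely many quadratic subfields. Thus $(\star)$ holds with $L=\Q$, and Lemma~\ref{star} gives polynomials in $\Q[X]$ that are surjective over $E$.
\end{remark}

\end{document}
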